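# The Critical Endpoint of the Triplet Pairing Path from the (331) State to the Pfaffian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho's triplet pairing states at $\nu=1/2$ interpolate between the (331) state and the Pfaffian. We prove that the Pfaffian end of this path is a continuous critical point, and we determine its exponent. If $t$ is the relative weight of a minority-spin pair, the minority fraction lies between $t\ln(1/t)/\ln\ln(1/t)$ and $t\ln^5(1/t)$, up to constants independent of the size of the system. The coefficient relating the magnetization to $i{\bf d}\times{\bf d}^*$ is therefore continuous at the Pfaffian point but has infinite slope there. We also show that, for any short-range Hamiltonians having these ground states, the gap for $2N$ electrons drops to $O(N^{-1}\ln^{10}N)$ along the path. The upper bound on the minority fraction holds for every $N$. The other statements hold for all but an arbitrarily small fraction of the values of $N$. The proofs use the exact wave functions on the sphere and assume neither mean field theory nor plasma screening.

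---

The $\nu=1/2$ quantum Hall effect in bilayers survives a considerable increase of the tunneling between the layers [1]. Its natural candidates are the (331) state [2] at weak tunneling and the Pfaffian [3] at strong tunneling. Ho [4] showed that both belong to one family of triplet pairing states, labeled by a complex unit vector ${\bf d}$, and he gave a continuous family of Hamiltonians with these ground states. He concluded that there is no energetic obstruction to passing from one state to the other. He also wrote the magnetization as ${\bf m}=\lambda\, i{\bf d}\times{\bf d}^*$. For four electrons of density $\bar\rho$ he found $\lambda=(\bar\rho/2)(1+\frac{49}{260}|{\bf d}^2|^2)^{-1}$, and he left the thermodynamic limit open.

Read and Rezayi [5] then found that Ho's Hamiltonian is compressible at the Pfaffian point. They removed this defect with a three-body term. In the mean field theory of Read and Green [6], the whole path lies in the (331) phase except for its endpoint, which is critical. There a minority pair amplitude $\sqrt t/(k_x+ik_y)$ gives a minority fraction of order $\int d^2k\; t/(k^2+t)\sim t\ln(1/t)$. This remains the accepted picture, and the family is still used to interpret numerical work [7]. To our knowledge, the critical behavior has not been established for the actual wave functions. The recent proof of the Laughlin gap [8] does not address it.

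Our aim is to establish it. Up to a spin rotation, Ho's state $\Psi_t$ of $2N$ electrons depends on one number $t\in[0,1]$, defined by $|{\bf d}^2|^2=4t/(1+t)^2$. The (331) state is $t=1$ and the Pfaffian is $t=0$. Let $x_N(t)$ be the mean fraction of minority spins. Let $e^{-NF_N(t)}$ be the squared overlap of the normalized states $\Psi_t$ and $\Psi_0$, and put $L=\ln(e/t)$.

For each $\varepsilon>0$ we shall define a set of *regular* values of $N$, of lower density at least $1-\varepsilon$. The positive constants $c,C,t_0$ never depend on $N$ or $t$. In statements about regular $N$ they may depend on $\varepsilon$. The results are as follows.

(**I**) For all $N$ and $t$, $F_N(t)\le CtL^5$. For regular $N$ and $1/N\le t\le t_0$, $F_N(t)\ge c\,tL$.

(**II**) For all $N$ and $t$, $x_N(t)\le CtL^5$. For regular $N$ and $1/N\le t\le t_0$,
$$
c\,\frac{tL}{\ln L}\le x_N(t)\le C\,tL^5,\qquad c\,\frac{tL}{\ln L}\le \frac12-\frac{\lambda}{\bar\rho}\le C\,tL^5 . \tag{1}
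$$
Thus the magnetization has no jump at the Pfaffian point. In any thermodynamic limit taken through regular $N$, however, $\lambda$ has infinite slope there as a function of $|{\bf d}^2|^2$.

(**III**) Let $N$ be large and regular. Suppose that each $\Psi_t$, $t>0$, is the ground state of some short-range Hamiltonian, with gap at least $\gamma$. Then $\gamma\le C(\ln N)^{10}/N$.

[Short range is defined below. The Hamiltonians may contain many-body terms and tunneling. They need not be frustration free, or even continuous in $t$. So the obstruction at the endpoint cannot be removed by choosing a better model.]

We first put the states on the sphere [9]. Points are unit spinors $(u,v)$, and $[z,w]=u_zv_w-v_zu_w$. If $|z-w|$ is the geodesic distance and $R$ the radius, then $|[z,w]|=\sin(|z-w|/2R)$. One-electron states are homogeneous polynomials of degree $Q=4N-3$. We write $e_m(a)$ for the normalized orbital with angular momentum $Q/2-m$ about the point $a$. We take $R^2=(Q+1)/2$, so that the density of each spin is at most $1/2\pi$. Norms are taken with the normalized area measure $d\mu$.

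Let $\Phi(z)=\prod_{i<j}[z_i,z_j]$ and ${\rm Pf}(z)={\rm Pf}(1/[z_i,z_j])$. Ho's state is $\Phi^2\,{\rm Pf}(\chi_{\sigma_i\sigma_j}/[z_i,z_j])$, where $\chi=i{\bf d}\cdot\vec\sigma\sigma_2$. A spin rotation makes $\chi$ proportional to ${\rm diag}(1,\sqrt t)$. Hence $\Psi_t=\sum_kt^{k/2}\Psi^{(k)}$, where $\Psi^{(k)}$ has $2k$ minority electrons. The first term is the Pfaffian state $P_N=\Phi^2\,{\rm Pf}$. By the Cauchy identity, used as in Ref. [4],
$$
P_N=2^{-N}\sum_{|A|=N}\pm\,\Phi(z)\,\Phi(z_A)^2\,\Phi(z_{A^c})^2 . \tag{2}
$$

Each minority electron acts on the majority as a double quasihole. For a set $w$ of $2k$ points and $n=2N-2k$, define
$$
\Theta_w(z_1,\dots,z_n)=\Phi(w)^2\prod_{i,a}[z_i,w_a]^2\;P_{N-k}(z),\qquad U(w)=\frac{\|\Theta_w\|^2}{n!}. \tag{3}
$$
Then
$$
Z_k\equiv\frac{\|\Psi^{(k)}\|^2}{\|\Psi^{(0)}\|^2}=\frac1{(2k)!}\int|{\rm Pf}(w)|^2\,\frac{U(w)}{U(\emptyset)}\,d\mu(w),\qquad e^{NF_N}=\sum_kZ_kt^k,\qquad x_N=tF_N'. \tag{4}
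$$
Our central estimate is
$$
\Big[c\,\frac Nk\ln\frac Nk\Big]^k\le Z_k\le\Big[C\,\frac Nk\ln^5\frac{eN}k\Big]^k . \tag{5}
$$
The upper bound holds for all $1\le k\le N$. The lower bound holds for regular $N$ and $1\le k\le c_0N$, where $c_0$ is a small constant.

Two tools will be used for both halves of eq. (5). The first is Jensen's inequality for operators. Let $\Theta$ be an $n$-electron state built from a space $V$ of orbitals. Let $T(f)$ be the compression to $V$ of multiplication by a function $f$ that is positive almost everywhere. Then
$$
\Big\langle\prod_if(z_i)\Big\rangle_\Theta=\big\langle T(f)^{\otimes n}\big\rangle_\Theta\ge\exp\Big\langle\sum_i\ln T(f)^{(i)}\Big\rangle_\Theta . \tag{6}
$$

The second tool merges two minority electrons into a majority pair. Choose two points $a,b$ of $w$, at distance $r$, and let $w'$ be the remaining points. Let $\Theta^a(z)$ be the limit of $\Theta_{w'}(z,z',z'')/[z',z'']$ as $z',z''\to a$. Taking the pole of the Pfaffian gives
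$$
\Theta^a=\pm\,\Phi(w')^2\prod_c[a,w'_c]^4\prod_i[z_i,a]^4\prod_{i,c}[z_i,w'_c]^2\,P_{N-k}(z).
$$
In the state $\Theta_{w'}$, the probability that $e_0(a)$ and $e_1(a)$ are both occupied is
$$
\frac{(n+2)(n+1)\,\|\Theta^a\|^2}{Q(Q+1)^2\,\|\Theta_{w'}\|^2}\le1 .
$$
So $\|\Theta^a\|^2/n!\le(Q+1)^3U(w')$, and likewise for $\Theta^b$.

Now put $f=|[z,a]|^4/|[z,b]|^4$. Then $|\Theta^a|^2$ and $|\Theta^b|^2$ are constant multiples of $|\Theta_w|^2\prod f(z_i)^{\pm1}$. The product of the two constants is $|[a,b]|^{-8}$. Since $|[a,b]|\le r/2R$,
$$
U(w)\le N r^4e^{-\Lambda}\,U(w'),\qquad 2\Lambda=\ln\Big\langle\prod f\Big\rangle_{\Theta_w}+\ln\Big\langle\prod f^{-1}\Big\rangle_{\Theta_w}. \tag{7}
$$
The Schwarz inequality gives $\Lambda\ge0$.

We now prove the lower bound in eq. (5). Let $k\le N/2$ and $N'=N-k$. The state $P_{N'}$ has $n$ electrons in $M=2n-2$ orbitals. It is rotation invariant, so its one-body density matrix is $n/M=\frac12+\frac1M$ times the identity. Eq. (6) then gives
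$$
\|\Theta_w\|^2\ge|\Phi(w)|^4\,\|P_{N'}\|^2\,(\det T)^{\frac12+\frac1M},\qquad T=T\Big(\prod_a|[z,w_a]|^4\Big). \tag{8}
$$

The determinant is a correlation function of the filled Landau level, as in the theory of complex random matrices [10]. Put
$$
s_M=\frac1{M!}\int|\Phi(z_1,\dots,z_M)|^2d\mu=\prod_{i=1}^M\frac{(i-1)!}{i^{\,i}} .
$$
For $M'=M+p$, the formula for the $p$-point function of a Slater determinant is
$$
\int|\Phi(z_1,\dots,z_M,w_1,\dots,w_p)|^2d\mu(z)=M!\,s_{M'}M'^{\,p}\,\Gamma , \tag{9}
$$
where $\Gamma\le1$ is the Gram determinant of the orbitals $e_0(w_a)$ of degree $M'-1$. The left side also equals $|\Phi(w)|^2M!\,s_M\det T(\prod_a|[z,w_a]|^2)$. Take $p=4k$, so that $M'=Q+1$, and let the points coalesce in pairs. We obtain
$$
|\Phi(w)|^8\det T=\frac{s_{M'}}{s_M}M'^{\,4k}Q^{2k}\,\Gamma_w\ \ge\ N^{4k}e^{-8(N^2-N'^2)}\,\Gamma_w . \tag{10}
$$
Here $\Gamma_w$ is the Gram determinant of the $4k$ orbitals $e_0(w_a),e_1(w_a)$. The inequality uses $i!/i^i\ge\sqrt i\,e^{-i}$ and $M,Q\ge N$.

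The overlaps of these orbitals have Gaussian decay in the distance. So there is a constant $D_0$ such that the Gram matrix is at least $\frac12$ whenever the points $w_a$ are $D_0$ apart. Define $\alpha_N$ by $\|P_N\|^2=(N!)^3e^{-4N^2+\alpha_N}$. In eq. (8) the powers of $|\Phi(w)|\le1$ cancel, apart from a factor $|\Phi(w)|^{-8/M}\ge1$. For such separated points, eqs. (8) and (10) therefore give
$$
U(w)\ge(cN)^k\,e^{\alpha_{N-k}-\alpha_N}\,U(\emptyset). \tag{11}
$$

It remains to control $\alpha_N$. Take $k=1$ and $r=D_0$ in eqs. (7) and (11). This shows that $\alpha_N-\alpha_{N-1}\ge-C$. Next, eq. (9) with $M=0$ gives $|\Phi(w_1,\dots,w_p)|^2\le s_pp^p\le C^p\sqrt{p!}\,e^{-p^2/2}$. Inserting this in eq. (2) shows that $\alpha_N\le CN$.

The numbers $\alpha_N-\alpha_{N-1}+C$ are thus nonnegative, and their sum up to $X$ is at most $C'X$. Call $N$ regular if their average over $(N-k,N]$ is at most $C'/\varepsilon$ for every $1\le k<N$. The irregular $N\le X$ can be covered by disjoint intervals on which the average exceeds $C'/\varepsilon$: take the interval belonging to the largest one, and repeat. Hence there are at most $\varepsilon X$ of them. For regular $N$, eq. (11) becomes
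$$
U(w)\ge(cN)^k\,U(\emptyset). \tag{12}
$$

To integrate this, put $\ell=\sqrt{N/k}$, which is large when $k\le c_0N$. Choose $k$ caps of radius $c_1\ell$ at mutual distances at least $c_1\ell$, with $c_1$ a small constant. Place two points in each cap. The first lies within $c_1\ell/2$ of the center. The second lies at a distance between $D_0$ and $c_1\ell/2$ from the first.

In a stereographic coordinate centered at the first point, ${\rm Pf}(w)$ is a radial factor times a meromorphic function of the second point. Its only pole in the cap is at the first point, and the residue is the Pfaffian of the other points. So the average of $|{\rm Pf}(w)|^2$ over a circle is at least the squared modulus of that smaller Pfaffian, divided by $|[w_1,w_2]|^2$. Integrating over the radius and over the first point gives a factor of at least $(c/k)\ln\ell$. We repeat this for each cap. The labels can be assigned to the caps in $(2k)!/2^k$ ways, so eqs. (4) and (12) give the lower bound in eq. (5).

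The upper bound is harder. We must show that $e^{-\Lambda}$ nearly cancels $r^4$ in eq. (7). Let $w$ now have $2j$ points, and put
$$
\ell^2=N/j,\qquad K=K_j=10\ln(eN/j).
$$
We claim that the points $a,b$ can always be chosen so that
$$
U(w)\le CNK_j^4\,U(w'). \tag{13}
$$
If two points are within $12K$ of each other, this follows from $\Lambda\ge0$. We therefore assume that all distances exceed $12K$. We shall first bound $\Lambda$ in terms of the electron density $\rho(z)$ of $\Theta_w$. We shall then show that $\rho$ is close to $1/4\pi$ around a suitable couple $a,b$.

The first step is an exponentiated form of the familiar bound on density fluctuations in a Landau level [11]. Let $V$ be the space of orbitals vanishing doubly at $a$ and $b$, and let $\varphi=\ln f$. Let $D$ be the distance from $z$ to the nearer of $a,b$. Choose a smooth cutoff $0\le\omega\le1$ that equals 1 for $2\le D\le r/6$, vanishes outside $1\le D\le r/3$, and has $|\nabla\omega|\le C/D$. On its support, $|\nabla\varphi|=4/D+O(1/r)$ and $|\nabla^2\varphi|\le C/D^2$.

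Let $\mathcal D$ be the operator $\bar\partial$, normalized so that $|\mathcal Dg|^2=\frac12|\nabla g|^2$ for real $g$. For $s>0$ put $g=1/(f+s)$. For any smooth $\eta$, the function $\zeta=\mathcal D^*(\eta/g)$ is orthogonal to $V$. So for $\xi\in V$,
$$
\langle\xi,(T(f)+s)^{-1}\xi\rangle=\max_{\xi'\in V}\Big[2{\rm Re}\langle\xi+\zeta,\xi'\rangle-\int\frac{|\xi'|^2}g\Big]\le\int g\,|\xi+\zeta|^2 .
$$
The weighted Bochner–Kodaira identity [12] reads
$$
\int g|\zeta|^2=\int g^{-1}\Big[|\mathcal D\eta|^2+\Big(\frac{Q+2}{Q+1}+\frac12\Delta\ln g\Big)|\eta|^2\Big].
$$
Take $\eta=-\omega\,\xi\,\mathcal Dg$. The cross term in $\int g|\xi+\zeta|^2$ is then $-2\int\omega|\xi|^2|\mathcal Dg|^2/g$.

Put $p=fg\le1$, so that $\nabla g=-gp\nabla\varphi$. On the support of $\omega$ we have $|\mathcal D(\omega\mathcal Dg)|\le Cgp/D^2$, $|\Delta\ln g|\le C/D^2$ and $1/Q\le C/D^2$. Using $2\omega-\omega^2\ge\omega$, we find
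$$
\langle\xi,(T(f)+s)^{-1}\xi\rangle\le\int|\xi|^2\Big[g-gp^2\Big(\frac\omega2|\nabla\varphi|^2-\frac{C\,\mathbf 1_{D\ge1}}{D^4}\Big)\Big].
$$
Now $\ln T=\int_0^\infty[(1+s)^{-1}-(T+s)^{-1}]\,ds$, and $\int_0^\infty gp^2\,ds=\frac12$. Hence
$$
\ln T(f)\ge T\Big(\varphi+\frac\omega4|\nabla\varphi|^2-\frac{C\,\mathbf 1_{D\ge1}}{D^4}\Big). \tag{14}
$$
The same holds for $1/f$, with $-\varphi$ in place of $\varphi$. When both are inserted in eq. (6), the linear terms cancel in $\Lambda$. Since $\rho\le1/2\pi$, we are left with
$$
\Lambda\ge\int_{2\le D\le r/6}\frac{4\rho(z)}{D^2}\,d^2z-C. \tag{15}
$$
If $\rho$ were equal to $1/4\pi$, the two annuli would give $4\ln r$, which is just what we need.

For the second step we need to know that $\Theta_w$ cannot be compressed. We derive this from its squeezing property [13]; for the Laughlin phase, compare Ref. [14]. By eq. (2), when $i$ electrons approach one point, $\Theta_w$ vanishes to order at least
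$$
\binom i2+\min_{i_1+i_2=i}\big[i_1(i_1-1)+i_2(i_2-1)\big]\ge i^2-\frac{3i}2 .
$$
Expand $\Theta_w$ in the orbitals about any point $z_0$. In every term, any $i$ of the occupied indices $m_l$ then sum to at least $i^2-3i/2$. Hence, for every integer $\mu\ge1$,
$$
\sum_l(\mu-m_l)_+\le\frac{(\mu+3/2)^2}4\le\frac12\sum_{m\ge0}(\mu-m)_++2\mu . \tag{16}
$$

Let $h\ge0$ be a smooth, convex, decreasing function of $y=|[z,z_0]|^2$. Its diagonal elements are $h_m=(Q+1)\binom Qm\int_0^1 h\,y^m(1-y)^{Q-m}dy$. Integration by parts shows that they are convex and decreasing in $m$. So $h_m-h_Q$ is a nonnegative combination of the sequences $(\mu-m)_+$. Since $n\le(Q+1)/2$, eq. (16) gives $\int\rho h\le\frac12\sum_mh_m+2h_0$. In terms of the density deficit $\delta=1/4\pi-\rho$, we have
$$
\int\delta\,h\,d^2z\ge-2\max h,\qquad\int\delta\,d^2z=2j-1 . \tag{17}
$$

We apply this to the heat kernel $G_\tau$ of the sphere, for $\tau\le CR^2$. Three standard properties are needed.

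* $G_\tau$ is convex and decreasing in $y$. Indeed, its first two derivatives with respect to the cosine of the angle are positive multiples of the heat kernels of $S^4$ and $S^6$.
* $G_\tau(z,z')\le(C/\tau)\,e^{-|z-z'|^2/5\tau}$ [15].
* $G_\tau$ differs from $(4\pi\tau)^{-1}e^{-|z-z'|^2/4\tau}$ by at most $C\tau/R^2$ in $L^1$. This follows from Duhamel's formula, because that Gaussian solves the heat equation up to an $L^1$ error $C/R^2$.

By eq. (17), there is a constant $C_1$ such that
$$
u_\tau=G_\tau\delta+C_1/\tau\ge0,\qquad\partial_\tau u=\Delta u-C_1/\tau^2 .
$$

The total deficit is only $2j-1$, so this one-sided bound limits how much of it can collect near the points $w_a$. To see this, put
$$
\psi_\tau(z)=\max_a e^{-|z-w_a|^2/K\tau},\qquad I(\tau)=\int\psi_\tau u_\tau\,d^2z .
$$
We have $\partial_\tau\psi\ge0$ and $\int\psi\le2\pi jK\tau$. We also have $\Delta\psi\ge-4\psi/K\tau$ in the sense of distributions, since each Gaussian satisfies this inequality and a maximum preserves it. Therefore
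$$
I'(\tau)\ge-\frac{4I}{K\tau}-\frac{CjK}\tau .
$$
At $\tau_*=49\ell^2$ we have $I\le\int u\le Cj$. Also $\tau_*^{4/K}\le C$ and $\ln\tau_*\le CK$. Integrating down from $\tau_*$ gives
$$
I(\tau)\le CjK^2,\qquad 1\le\tau\le\tau_* . \tag{18}
$$

We can now choose the couple. For a point $a$ of $w$, let $b(a)$ be a nearest neighbor and $r_a$ the distance to it. The caps of radius $r_a/2$ are disjoint, and the sphere has area less than $8\pi N$. So at least $j$ points have $r_a\le7\ell$. For these points define
$$
E_a=\int_{K^2}^{r_a^2}\big[(G_\tau u_\tau)(a)+(G_\tau u_\tau)(b(a))\big]\frac{d\tau}\tau\ \ge0 .
$$

Fix $\tau$, and list the points $a$ with $r_a^2\ge\tau$ together with their neighbors $b(a)$. Any cap of radius $\sqrt\tau$ contains at most $C$ entries of the list, counted with multiplicity. For the points $a$ this is clear, because they are $\sqrt\tau$ apart.

For the neighbors we use the usual cone argument [16]. Consider the points $a$ whose neighbors lie in the cap. Boundedly many are within $10\sqrt\tau$ of its center. No two of the others can subtend an angle of $30^\circ$ or less at the center, since the farther one would then be closer to the other than to the cap.

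It follows that the sum of $G_\tau(z,\cdot)$ over the list is at most $C\psi_\tau(z)/\tau$. By eq. (18),
$$
\sum_aE_a\le C\int_{K^2}^{\tau_*}I(\tau)\,\frac{d\tau}{\tau^2}\le Cj .
$$
Some point therefore has $E_a\le C$. We take this $a$, with $b=b(a)$ and $r=r_a$.

Consider the function $h_a(z)=\pi\int_{K^2}^{r^2}G_{2\tau}(z,a)\,d\tau/\tau$. For the planar Gaussian, the same integral over all $\tau$ equals $|z-a|^{-2}$. So $h_a\le|z-a|^{-2}$, up to an error bounded in $L^1$. The Gaussian bound shows that the integral of $h_a$ outside $2\le|z-a|\le r/6$ is also bounded. Since $G_{2\tau}\delta\le G_\tau u_\tau$, eq. (15) gives
$$
\Lambda\ge4\int\rho\,(h_a+h_b)\,d^2z-C\ge4\ln(r/K)-4\pi E_a-C .
$$
Together with eq. (7), this proves eq. (13).

Now let $w$ have $2k$ points, and let $\ell=\sqrt{N/k}$ and $K=K_k$. First remove every couple of mutual nearest neighbors at distance $r<1$, using eq. (7) with $\Lambda\ge0$. Then remove the other points using eq. (13). Since $K_j\le Kk/j$, we have $\prod_{j\le k}K_j\le(eK)^k$. Thus
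$$
U(w)\le(CNK^4)^k\,U(\emptyset)\prod_{\rm mutual\ couples}\min(1,r)^4 . \tag{19}
$$

For the factor $|{\rm Pf}(w)|^2$ we use Onsager's method [17]. As in eq. (2), $|{\rm Pf}(w)|^2$ is at most $4^k$ times the largest of the products $\prod_{a<b}|[w_a,w_b]|^{2q_aq_b}$, where $q_a=\pm1$ and $\sum q_a=0$. Smear each charge over the circle of radius $r_a/2$ about it.

With $\theta_a=r_a/4R$, smearing adds $\ln\cos^2\theta_a$ to the potential $\ln|[z,w_a]|^2$ outside the circle. The self-energy of the circle is $\ln\tan^2\theta_a+2\ln\cos^2\theta_a$. In the total energy the cosine terms cancel by neutrality. The logarithmic kernel is negative on neutral distributions, so each product is at most $\prod_a\cot\theta_a$. Hence
$$
|{\rm Pf}(w)|^2\le4^k\prod_a\frac{4R}{r_a}\le(Ck)^k\prod_a\frac\ell{r_a}. \tag{20}
$$

Draw an arrow from each point with $r_a\le\ell$ to its nearest neighbor. Almost everywhere, the only cycles are mutual couples. Replace each such cycle by a single marked arrow. This leaves a rooted forest with at most $k$ marked edges.

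In the product of eqs. (19) and (20), an unmarked edge of length $r\le\ell$ carries the weight $\ell/r$, whose integral is at most $C/k$. A marked edge carries $(\ell/r)^2\min(1,r)^4$, whose integral is at most $CK/k$. A point with $r_a>\ell$ carries a weight less than 1. Each point is either a root or has one of fewer than $2k$ parents. The sum over marked forests is therefore at most $(CK)^k$. By eq. (4),
$$
Z_k\le\frac{(CNK^4)^k(Ck)^k(CK)^k}{(2k)!}\le\Big(\frac{CNK^5}k\Big)^k ,
$$
which completes the proof of eq. (5).

Results **I** and **II** follow by summation. For $k\ge Nt$ we have $\ln(eN/k)\le L$, so $Z_kt^k\le(CNtL^5)^k/k!$. For $k<Nt$ we have $\ln^5(eN/k)\le CL^5Nt/k$, so $Z_kt^k\le(CNtL^{5/2})^{2k}/(2k)!$. Hence $F_N\le CtL^5$.

For the lower bound, take $k=\lfloor c'NtL\rfloor$ with $c'$ small, and let $t\le t_0$. If $k\ge1$, then $\ln(N/k)\ge L/2$, and eq. (5) gives $Z_kt^k\ge2^k$. If $k=0$, then $NtL$ is bounded, and we use $Z_1t\ge cNt\ln N\ge cNt(L-1)$. In both cases $F_N\ge c\,tL$.

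Since $F_N$ is convex in $\ln t$, for every $\kappa>0$
$$
\frac{F_N(t)-F_N(te^{-\kappa})}\kappa\le x_N(t)\le F_N(et).
$$
For $t\le1/e$, the right side gives the upper bound on $x_N$; for larger $t$ that bound is trivial. The choice $\kappa=6\ln L$ gives the lower bound. Finally, $|{\bf m}|=(\bar\rho/2)(1-2x_N)$ and $|{\bf d}\times{\bf d}^*|=(1-t)/(1+t)$. Therefore
$$
\frac12-\frac\lambda{\bar\rho}=\frac{(1+t)\,x_N-t}{1-t}. \tag{21}
$$
This establishes **I** and **II**.

We turn to **III**. Call a Hamiltonian *short-ranged* if $H=\int H_z\,d^2z$, where $H_z$ is Hermitian, conserves the electron number, and has norm at most 1. We require $H_z$ to involve only the orbitals $e_0(z),\dots,e_{m_0}(z)$ of either spin. The integer $m_0$ is fixed, and the constants may depend on it. Up to an overall factor, this class contains tunneling and any fixed finite set of two-body and three-body pseudopotentials. In particular it contains the models of Refs. [4,5].

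Let $H(t)$ have ground state $\Psi_t$, ground state energy $E(t)$ and gap at least $\gamma$. Let $\Pi$ project onto states with two minority electrons. At fixed $N$, let $t\to0$ along a sequence for which $H(t)$ converges, and put
$$
B=\lim\Pi\,[H(t)-E(t)]\,\Pi .
$$
Since $\Pi\Psi_t\to0$, we have $\gamma\le B\le CN$ on the range of $\Pi$. The eigenvalue equation at order $t^{1/2}$ gives
$$
B\Psi^{(1)}=-\lim t^{-1/2}\,\Pi H(t)\Psi^{(0)} . \tag{22}
$$
Each term $H_z$ creates its minority pair in the first $m_0+1$ orbitals about $z$. So in the vector (22), that pair has relative angular momentum at most $2m_0$.

Let ${\bf L}_1,{\bf L}_2$ be the angular momenta of the two minority electrons, and define
$$
Y=\frac{Q(Q+1)-({\bf L}_1+{\bf L}_2)^2}{Q^2}.
$$
On the subspace just described, $0\le Y\le C/N$. Hence $\|Y^2B\Psi^{(1)}\|\le C\|\Psi^{(1)}\|/N$.

We next estimate the double commutator of $Y$ with $B$. The terms of $B$ that do not act on the minority electrons commute with $Y$. Normal ordering writes the other terms as finitely many operators
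$$
\int|e_i(z)\rangle\langle e_{i'}(z)|\otimes X(z)\,d^2z ,
$$
together with their two-electron analogs. Here $X(z)$ is a bounded operator on the majority. These integrals have bounded norm, by the Schwarz inequality and the identity $\int|e_i(z)\rangle\langle e_i(z)|\,d^2z=2\pi$.

Let $\hat{\bf n}(z)$ be the unit normal at $z$. Then ${\bf L}-\frac Q2\hat{\bf n}(z)$ maps $e_i(z)$ to a combination of $e_{i-1}(z),e_i(z),e_{i+1}(z)$ with coefficients $O(\sqrt N)$. The scalar $\frac Q2\hat{\bf n}(z)$ drops out of commutators. So one commutator with a component of ${\bf L}_1$ or ${\bf L}_2$ has norm $O(\sqrt N)$, and two have norm $O(N)$. As $Y$ is a constant minus $2{\bf L}_1\cdot{\bf L}_2/Q^2$, we get $\|[Y,[Y,B]]\|\le C/N$.

Writing $\Psi=\Psi^{(1)}$, the usual variational identity [11] now gives
$$
\gamma\|Y\Psi\|^2\le\langle Y\Psi,BY\Psi\rangle={\rm Re}\langle\Psi,Y^2B\Psi\rangle-\tfrac12\langle\Psi,[Y,[Y,B]]\Psi\rangle\le\frac CN\|\Psi\|^2 . \tag{23}
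$$

It remains to show that $Y\Psi$ is not small. By eq. (12), the configurations with $|[w_1,w_2]|^2\ge\frac12$ contribute at least $cN$ to $Z_1$. By eq. (5), $Z_1\le CN\ln^5N$. So $\langle|[w_1,w_2]|^2\rangle_\Psi\ge c/\ln^5N$.

The projection of $\hat{\bf n}$ onto the Landau level is ${\bf L}/(\frac Q2+1)$. The projection of $|[w_1,w_2]|^2=\frac12(1-\hat{\bf n}_1\cdot\hat{\bf n}_2)$ is therefore at most $Y+2/Q$. For large $N$ this gives $\|Y\Psi\|\ge c\|\Psi\|/\ln^5N$, and eq. (23) proves **III**.

These results show in what sense Ho's deformation is continuous. The magnetization approaches saturation without a jump, uniformly in the size of the system. The approach is nevertheless singular, because minority pairs occur on every scale between the magnetic length and their mean spacing. For the same reason, the fidelity susceptibility per pair at the Pfaffian point, $Z_1/N$, grows at least as $\ln N$ for regular $N$. Small systems hide this behavior. By **I**, the overlap with the Pfaffian stays of order one as long as $NtL^5$ is bounded.

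Several questions remain. Mean field theory predicts exactly one power of the logarithm, while our upper bound has five. The restriction to regular $N$ would disappear if $\alpha_N-\alpha_{N-1}$ were known to be bounded above. We have also not proved that the gap is open at fixed $t>0$, or excluded further singularities in the interior of the path.
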